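\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Hz}{\mathbb H_0}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Quantum State Certification with Restricted Measurements:\\ Minimax Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a known quantum state $\sigma$ and copies of an unknown state $\rho$, we study the problem of testing $\rho=\sigma$ against $\|\rho-\sigma\|_t\ge\eps$, for $t\in[1,2]$, when each copy must be measured with a member of a prescribed family. For every family and every full-rank $\sigma$, we determine the non-adaptive copy complexity at high precision, up to logarithmic factors. It is the value of an optimization problem over priors, whose dual gives the test. For single-qubit measurements on $N$ qubits, the same value governs adaptive protocols. In that model the maximally mixed state is known to require about $10^{N/2}/\eps^2$ copies in trace norm, and other states were left open. We show that it is not the hardest state, by an exponential factor. With Pauli measurements, an explicit state requires $104^{N/4}/\eps^2$ copies and $12^{N/2}/\eps^2$ copies suffice for every state, up to polynomial factors in $N$. In Hilbert--Schmidt norm, we find the exact worst-case exponent at high precision.
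\end{abstract}

\section{Introduction}

State certification is the quantum form of goodness-of-fit testing. A device is supposed to prepare a state $\sigma$, and one must decide from copies of its output whether it does. As in classical minimax testing \cite{IS03}, the question is how many observations are needed at a given separation. The answer now depends on which measurements can be performed. It is well understood when all measurements, or all single-copy measurements, are allowed \cite{OW15,BOW19,BCL20,CLO22,CHLL22,OW25}. Experiments usually have much less freedom, and often measure each qubit separately.

In this paper, we determine how the complexity depends jointly on the null state and on the family of available measurements. We then work out the consequences for single-qubit measurements.

\subsection{Model}

Fix a state $\sigma$ on $\mathbb C^d$, with $d\ge2$, and let $\lambda$ be its smallest eigenvalue. A \emph{measurement} is a collection $M=(E_x)_{x\in\mathcal X}$ of positive semidefinite matrices summing to $I$. On the state $\rho$, it returns $x$ with probability $\tr(E_x\rho)$. We fix a closed family $\cM$ of measurements with a common finite outcome set. We assume that $\cM$ is informationally complete, meaning that its outcome distributions determine the state. Writing $\|\cdot\|_t$ for the Schatten norm, we consider the problem
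\begin{equation}\label{eq:pb}
H_0:\ \rho=\sigma\qquad\text{against}\qquad H_1:\ \|\rho-\sigma\|_t\ge\eps .
\end{equation}

A \emph{protocol} measures $n$ copies of $\rho$ one at a time, and then accepts or rejects. It chooses each measurement in $\cM$ using internal randomness and the previous outcomes. It is \emph{non-adaptive} if this choice does not use the previous outcomes. Its \emph{risk} is the type I error plus the largest type II error. The \emph{copy complexity} $n^*_t(\eps,\sigma,\cM)$ is the smallest $n$ for which some protocol has risk at most $1/3$. We write $n^\circ_t(\eps,\sigma,\cM)$ for the same quantity over non-adaptive protocols, so that $n^*_t\le n_t^\circ$.

Two families are of special interest when $d=2^N$. For a unit vector $u\in\R^3$, let $\hat u=u_1X+u_2Y+u_3Z$, where $X,Y,Z$ are the Pauli matrices. The family $\cB$ of \emph{single-qubit bases} consists of the measurements
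\[
E_x=\bigotimes_{i=1}^N\frac{I+x_i\hat u^{(i)}}2,\qquad x\in\{\pm1\}^N,
\]
for arbitrary directions $u^{(1)},\dots,u^{(N)}$. The family $\cP\subset\cB$ of \emph{Pauli bases} consists of the $3^N$ measurements in which every $\hat u^{(i)}$ is $X$, $Y$ or $Z$.

\subsection{Motivation and background}

\textit{Heteroscedasticity:} A state is described by its coefficients $\tr(P\rho)$, where $P$ ranges over $\{I,X,Y,Z\}^{\otimes N}$. Let $|P|$ be the number of non-identity factors of $P$. A random Pauli basis reveals the coefficient of $P$ with probability $3^{-|P|}$. Certification is thus a signal detection problem with exponentially unequal noise levels. In addition, the statistician chooses which coordinates to observe, and the noise correlations depend on $\sigma$.

\medskip
\textit{Dependence on the null:} For discrete distributions, the uniform null is the hardest one \cite{Gol20}. The maximally mixed state $I/d$ plays the same role for collective and for single-copy measurements, with worst-case complexities $d/\eps^2$ and $d^{3/2}/\eps^2$ respectively. One may therefore expect bounds for $I/d$ to extend to all states under single-qubit measurements. We will see that they do not.

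\subsection{Prior results and contributions}

\textit{Prior results:} Bounds that depend on $\sigma$ were obtained in \cite{CLO22,CHLL22} for unrestricted single-copy measurements, and in \cite{OW25} for collective ones. For restricted families, general lower bounds were developed in \cite{ACT20,ACLST22} in the classical case and in \cite{LA24,ADLY26} in the quantum case. To our knowledge, matching tests were known only for particular families. For the different task of shadow tomography, a variational characterization at high precision appears in \cite{CGZ26}.

For single-qubit measurements, pure targets have received much attention; see \cite{GHO25,CLS26} and their references. For arbitrary mixed targets, the best guarantee we know of is $\mathrm{poly}(N)\,4^N/\eps^2$, due to Yu \cite{Yu23}. Acharya, Dharmavarapu, Liu and Yu \cite{ADLY26} recently treated $\sigma=I/d$, where the complexity is $10^{N/2}/\eps^2$ up to lower-order factors. They left open both the certification of other states and bounds that are optimal for each target.

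\medskip
\textit{Contributions:} We build on the approach of Chhor, Mukherjee and Sen \cite{CMS22} to heteroscedastic Gaussian sequences. They obtain the minimax rate by maximizing the expected size of a random signal under a $\chi^2$ constraint. They also explain heuristically how to read the weights of the test from the optimal prior. We show that a matrix version of their program solves Problem~\eqref{eq:pb}, with convex duality supplying the test. Our results are as follows.
\begin{enumerate}
\item For every family $\cM$, every full-rank $\sigma$ and $\eps\le c\lambda$, the program gives the non-adaptive complexity up to logarithmic factors. For $\cP$ and $\cB$ it also gives the adaptive complexity (Theorem~\ref{th:general} and Corollary~\ref{cor:local}).
\item With $\cP$ or with $\cB$, some states are exponentially harder to certify than $I/d$. We also reduce the general upper bound from $4^N$ to $12^{N/2}$ (Theorem~\ref{th:trace}). These results do not require exponentially small $\eps$.
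\item In Hilbert--Schmidt norm, the worst-case complexity with $\cP$ at high precision is $3^{N/2}/\eps^2$ up to polynomial factors (Theorem~\ref{th:HS}).
\end{enumerate}
We do not find the worst-case exponent in trace norm in closed form. For $\cP$, we place its base between $104^{1/4}>3.193$ and $\sqrt{12}<3.465$, to be compared with $\sqrt{10}<3.163$.

\medskip
\textit{Organization:} Section~\ref{sec:general} treats general families and Section~\ref{sec:qubit} treats single-qubit measurements. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:discussion} discusses extensions and limitations. The proofs are in the appendices.

\medskip
\textit{Notation:} We denote by $\Hz$ the real vector space of traceless Hermitian matrices, by $|\cdot|$ the Euclidean norm, and by $\|\cdot\|_F$ the Frobenius norm of a real matrix. Positive constants $c,C$ depend at most on $t$ and may change from line to line.

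\section{Minimax rates for a general family of measurements}\label{sec:general}

Assume that $\lambda>0$. For $M=(E_x)_x$ and a Hermitian matrix $\Delta$, let
\[
q_M(x)=\tr(E_x\sigma),\qquad T_M\Delta=\Big(\frac{\tr(E_x\Delta)}{\sqrt{q_M(x)}}\Big)_{x\in\mathcal X},
\]
with the convention $0/0=0$. Thus $|T_M(\rho-\sigma)|^2$ is the $\chi^2$ divergence between the two outcome distributions. For a random $\Delta\in\Hz$ with finite second moments, define
\[
F(\Delta)=\max_{M\in\cM}\big\|\E\,(T_M\Delta)(T_M\Delta)^\top\big\|_F .
\]
For a centered prior, $n^2F(\Delta)^2$ is proportional to the leading term of the $\chi^2$ divergence after $n$ repetitions of the most informative measurement. Our program is
\begin{equation}\label{eq:program}
\Gamma_t(\sigma,\cM)=\sup\big\{\E\|\Delta\|_t^2\ :\ F(\Delta)\le1\big\},
\end{equation}
where the supremum is over the law of $\Delta$. It is finite by informational completeness.

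To quantify the gain from adaptivity, let $L=L(\sigma,\cM)\ge1$ be the smallest number for which some $\cM'\subset\cM$ with at most $e^L$ elements satisfies
\begin{equation}\label{eq:L}
\max_{M\in\cM}|T_M\Delta|\le2\max_{M\in\cM'}|T_M\Delta|\qquad\text{for all }\Delta\in\Hz .
\end{equation}

\begin{theorem}\label{th:general}
Let $t\in[1,2]$ and $0<\eps\le c\lambda$, and write $\Gamma_t=\Gamma_t(\sigma,\cM)$. Then the following hold.
\begin{enumerate}[label=\textbf{\roman*.}]
\item {[Lower Bound]} \quad $\displaystyle n_t^\circ(\eps,\sigma,\cM)\ge\frac{c\,\Gamma_t}{\eps^2}$ \quad and \quad $\displaystyle n_t^*(\eps,\sigma,\cM)\ge\frac{c\,\Gamma_t}{L^2\eps^2}$.
\item {[Upper Bound]} \quad $\displaystyle n_t^\circ(\eps,\sigma,\cM)\le C\log^4(1/\lambda)\,\frac{\Gamma_t}{\eps^2}$.
\end{enumerate}
\end{theorem}

Clearly $L(\sigma,\cP)\le N\log3$, and Lemma~\ref{lem:net} shows that $L(\sigma,\cB)\le CN\log(1/\lambda)$. Since $\lambda\le2^{-N}$, we obtain the following.

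\begin{corollary}\label{cor:local}
Let $\cM\in\{\cP,\cB\}$ and $\eps\le c\lambda$. Then $n_t^*$ and $n_t^\circ$ both equal $\Gamma_t(\sigma,\cM)/\eps^2$ up to a factor polynomial in $\log(1/\lambda)$. This factor is polynomial in $N$ when $\lambda\ge2^{-O(N)}$.
\end{corollary}

Theorem~\ref{th:general} is proved in Appendix~\ref{app:general}. We now describe its two ingredients.

\subsection{Lower bounds}

The constraint in \eqref{eq:program} involves only second moments, whereas indistinguishability involves moments of all orders. We therefore replace the prior by the centered Gaussian with the same second moments. This leaves $F$ unchanged. It reduces the objective by at most a constant factor, because Schatten norms have cotype $2$ when $t\le2$. The next proposition handles Gaussian priors.

\begin{proposition}\label{prop:LB}
There is a constant $c_0>0$ with the following property. Let $G$ be a centered Gaussian element of $\Hz$ such that
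\[
\E\|\sigma^{-1/2}G\sigma^{-1/2}\|_\infty\le c_0\qquad\text{and}\qquad\E\|G\|_t\ge\eps/c_0 .
\]
Then $n_t^\circ(\eps,\sigma,\cM)\ge c/F(G)$ and $n_t^*(\eps,\sigma,\cM)\ge c/(L^2F(G))$.
\end{proposition}

Following \cite{ACLST22}, the proof bounds the information gained at each step by the size of the posterior mean. An integration by parts, as in the van Trees inequality \cite{GL95}, relates this mean to the score. The score is a martingale, as are the quantities tracked in \cite{CHLL22}, and a union bound accounts for the adaptive choice of the next measurement.

\subsection{Upper bounds}

The dual of \eqref{eq:program} provides finitely many measurements $M_j$, probabilities $\mu_j$, and maps $\phi_j$ from $\mathcal X$ to a Euclidean space. Given any such data, and with expectations taken over the outcome of $M_j$, write
\[
Z_j(\rho)=|\E_\rho\phi_j-\E_\sigma\phi_j|^2,\qquad\Sigma_j(\rho)=\E_\rho\,\phi_j\phi_j^\top .
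\]
From $m$ outcomes $x_1,\dots,x_m$ of $M_j$, we estimate $Z_j(\rho)$ by
\[
U_j=\frac1{m(m-1)}\sum_{a\ne b}\big\langle\phi_j(x_a)-\E_\sigma\phi_j,\ \phi_j(x_b)-\E_\sigma\phi_j\big\rangle .
\]

The signal may be spread over many measurements or concentrated on a few. We cover every level of concentration using Levin's work investment strategy (see \cite{Gol14}). Fix $\ell\ge2$ and $\eta>0$, and set $J=\lceil\ell/\log2\rceil$ and $y_i=2^i\eta/(J+1)$. For each $i\in\{1,\dots,J\}$ with $y_i\le4$, draw $3\cdot2^i$ independent indices from $\mu$. For each drawn index $j$, compute $U_j$ on $\lceil C\ell\rceil$ fresh batches of $m=\lceil C/y_i\rceil$ copies. The test $\psi$ rejects if, for some draw, the median of these values exceeds $y_i/2$.

\begin{proposition}\label{prop:UB}
Assume that $\mu_j\ge e^{-\ell}$ and $\|\Sigma_j(\sigma)\|_F\le1$ for all $j$. The test $\psi$ is non-adaptive, uses at most $C\ell^3/\eta$ copies, and has type I error at most $e^{-\ell}$. It rejects with probability at least $9/10$ whenever, for some $\kappa\ge1$,
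\[
\max_j\|\Sigma_j(\rho)\|_F\le\kappa\qquad\text{and}\qquad\sum_j\mu_jZ_j(\rho)\ge\kappa\eta .
\]
\end{proposition}

\section{Minimax rates for single-qubit measurements}\label{sec:qubit}

Let $d=2^N$. In all lower bounds, we assume for simplicity that $N$ is a multiple of $4$. Define
\[
v(\sigma)=\Big(10^N\sum_P5^{-|P|}\tr(P\sigma)^2\Big)^{1/2}.
\]
Let $D=(X+Y+Z)/\sqrt3$, and consider the state
\[
\sigma_{\rm pair}=\frac12\cdot\frac Id+\frac12\Big(\frac{I+D\otimes D}4\Big)^{\otimes N/2}.
\]

\begin{theorem}\label{th:trace}
In trace norm, the following hold.
\begin{enumerate}[label=\textbf{\roman*.}]
\item {[Lower Bound]} There are an absolute constant $\delta>0$ and states $\sigma_{\rm quad}$ on $N$ qubits such that, for $\eps\le c/\sqrt N$,
\[
n_1^*(\eps,\sigma_{\rm pair},\cP)\ge\frac{c\,104^{N/4}}{N^2\eps^2},\qquad
n_1^*(\eps,\sigma_{\rm quad},\cB)\ge\frac{c\,(10+\delta)^{N/2}}{N^4\eps^2}.
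\]
\item {[Upper Bound]} For every state $\sigma$, of any rank, and every $\eps\in(0,2]$,
\[
n_1^\circ(\eps,\sigma,\cP)\le\frac{CN^3v(\sigma)}{\eps^2},\qquad\text{and}\qquad v(\sigma)\le12^{N/2}.
\]
\end{enumerate}
\end{theorem}

Since $v(I/d)=10^{N/2}$, both states are exponentially harder than $I/d$. Moreover,
\[
v(\sigma_{\rm pair})^2=\tfrac34\,10^N+\tfrac14\,104^{N/2},
\]
so the two bounds match for $\sigma_{\rm pair}$ up to a polynomial factor. In Hilbert--Schmidt norm, they match in the worst case.

\begin{theorem}\label{th:HS}
For $\eps\le c\,2^{-N}$,
\[
\frac{c\,3^{N/2}}{N^2\eps^2}\le\sup_\sigma n_2^*(\eps,\sigma,\cP)\le\sup_\sigma n_2^\circ(\eps,\sigma,\cP)\le\frac{CN^3\,3^{N/2}}{\eps^2}.
\]
\end{theorem}

Both theorems are proved in Appendix~\ref{app:qubit}.

\subsection{Upper bounds}

We apply Proposition~\ref{prop:UB} with features proportional to $(3^{|S|/2}\chi_S(x))_{S\subset[N]}$, where $\chi_S(x)=\prod_{i\in S}x_i$. Their inner product is
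\begin{equation}\label{eq:K}
K(x,y)=\prod_{i=1}^N(1+3x_iy_i).
\end{equation}
Up to normalization, this is the kernel used to estimate overlaps from randomized measurements \cite{EV20}. We sample each basis with probability proportional to the noise level of this statistic under $\sigma$.

\subsection{Lower bounds}

Our priors are tensor powers of priors on $k\in\{1,2,4\}$ qubits. A \emph{block} consists of a state $\tau$ on $k$ qubits and a centered Gaussian matrix $H=\sum_P\xi_PP$ with real coefficients. Let $w=\sum_P\Var\xi_P$ and $w_0=\Var\xi_I$. We call the block \emph{flat} if $\E H^2=wI$. For a basis $(E_x)$ on $k$ qubits, let
\[
h(x)=2^k\tr(E_x\tau),\qquad R(x,y)=\E\big[\tr(E_xH)\tr(E_yH)\big].
\]
Finally, let
\[
f=\max\ 4^{-k}\sum_{x,y}\frac{R(x,y)^2}{h(x)h(y)},
\]
where the maximum is over the bases of the family considered. We assume that $h>0$ for these bases.

\begin{proposition}\label{prop:block}
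Let $\cM\in\{\cP,\cB\}$, and let $\sigma$ satisfy $\sigma\succeq I/(2d)$ and $\sigma\succeq\tau^{\otimes N/k}/2$.
\begin{enumerate}[label=(\alph*)]
\item If the block is flat and $(w_0/w)^{N/k}\le1/200$, then for $\eps\le c/\sqrt N$,
\[
n_1^*(\eps,\sigma,\cM)\ge\frac{c\,(w/\sqrt f)^{N/k}}{L^2\eps^2}.
\]
\item If $(w_0/w)^{N/k}\le1/(4d)$, then $\Gamma_2(\sigma,\cM)\ge c\,(w/\sqrt f)^{N/k}/d$.
\end{enumerate}
\end{proposition}

To find good blocks, we reverse the rule of \cite{CMS22}. There, the weight of a coordinate in the test is its prior variance divided by the square of its noise variance. The prior matched to the kernel $K$ should therefore satisfy
\begin{equation}\label{eq:match}
R(x,y)=h(x)\,K(x,y)\,h(y).
\end{equation}
Such a prior puts the signal where $\tau$ makes the noise largest. This tends to concentrate the spectrum of $H$, which lowers its trace norm. However, \eqref{eq:match} prescribes only the covariances of Pauli coefficients that can be measured together. With two or more qubits, the remaining covariances can be used to restore flatness.

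\section{Examples}\label{sec:examples}

The parameters of the four blocks below are computed in Appendix~\ref{app:examples} and collected in Table~\ref{tab:blocks}. We complete $(1,1,1)/\sqrt3$ to a positively oriented orthonormal basis of $\R^3$, with corresponding matrices $A,B,D$, so that $AB=iD$. The $g_i$ are independent standard Gaussian variables.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Block & Family & $k$ & $w$ & $w_0$ & $f$ & Flat\\
\hline
Isotropic & $\cB$ & $1$ & $10$ & $1$ & $10$ & yes\\
Polarized & $\cP$ & $1$ & $12$ & $2$ & $12$ & no\\
Pair & $\cP$ & $2$ & $104$ & $2$ & $104$ & yes\\
Quadruple & $\cB$ & $4$ & $10^4$ & $1$ & $<10^4$ & yes\\
\hline
\end{tabular}
\caption{Parameters of the four blocks.}\label{tab:blocks}
\end{table}

\subsection{Isotropic case}
Take $\tau=I/2$ and $H=g_0I+\sqrt3(g_1X+g_2Y+g_3Z)$. Proposition~\ref{prop:block} gives the lower bound $10^{N/2}/\eps^2$, up to a polynomial factor, for every $\sigma\succeq I/(2d)$. Theorem~\ref{th:trace} matches it whenever $v(\sigma)\le C\,10^{N/2}$. This recovers the rate of \cite{ADLY26} for $I/d$.

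It also covers $\sigma=(I/d+\pi)/2$ for most pure states $\pi$. Indeed, for Haar-distributed $\pi$ and $P\ne I$ we have $\E\tr(P\pi)^2=1/(d+1)$, so that $\E v(\sigma)^2\le10^N(1+0.8^N)$.

\subsection{Polarized qubits}
Take $\tau=(I+D)/2$ and $H=\sqrt2\,g_1(I+2D)+g_2A+g_3B$. This block satisfies \eqref{eq:match} and is extremal in Hilbert--Schmidt norm. It is not flat, since $\E H^2=12I+8D$.

\subsection{Correlated pairs}
Take $\tau=(I+D\otimes D)/4$ and
\begin{align*}
H={}&\sqrt2\,g_1(I+5D\otimes D)+\sqrt6\,g_2(D\otimes I+I\otimes D)\\
&+\sqrt2\,(g_3A\otimes I+g_4B\otimes I+g_5I\otimes A+g_6I\otimes B)\\
&+\sqrt8\,g_7(A\otimes A+B\otimes B)+\sqrt8\,g_8(A\otimes B-B\otimes A).
\end{align*}
This block satisfies \eqref{eq:match} in all nine Pauli bases. Its last two terms make it flat.

\subsection{Frustrated quadruples}
With arbitrary bases, a protocol can avoid the correlation within a pair by its choice of directions. We prevent this by using four qubits, since $\R^3$ does not contain four pairwise orthogonal directions. Write $(P_0,P_1,P_2,P_3)=(I,X,Y,Z)$. For a small constant $\beta>0$, take
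\[
\tau=\frac1{16}\Big(I+\beta\sum_{i<j}\sum_{a=1}^3P_a^{(i)}P_a^{(j)}\Big).
\]
Let $C_0=\operatorname{diag}(1,3,3,3)$. Let $\Lambda$ be the symmetric matrix, indexed by two-qubit Pauli strings, whose only non-zero entries are
\[
\Lambda_{00,aa}=\Lambda_{aa,00}=10,\qquad\Lambda_{a0,0a}=\Lambda_{0a,a0}=6,\qquad\Lambda_{ab,a'b'}=8\sum_{e=1}^3\sgn(aa'e)\sgn(bb'e).
\]
Here $a,b,a',b'\in\{1,2,3\}$, and $\sgn$ is the Levi-Civita symbol. The coefficients of $H$ have covariance
\[
C_0^{\otimes4}+\beta\sum_{i<j}\Lambda^{(ij)},
\]
where $\Lambda^{(ij)}$ is the tensor product of $\Lambda$ on qubits $i,j$ with $C_0$ on each of the other two. For small $\beta$, this covariance and $\tau$ are positive definite. We set $\sigma_{\rm quad}=(I/d+\tau^{\otimes N/4})/2$.

\section{Discussion}\label{sec:discussion}

\subsection{Testing under information constraints}
The proof of Theorem~\ref{th:general} is unchanged if $\rho-\sigma$ is restricted to a subspace of $\Hz$ and the definitions are restricted accordingly. With diagonal matrices, Problem~\eqref{eq:pb} becomes classical identity testing in which each sample passes through a channel from a given family. This is the public-coin setting of \cite{ACT20}. Theorem~\ref{th:general} shows that, at high precision, a lower bound of the $\chi^2$ type used there is attained up to logarithmic factors for every family, once the prior is optimized.

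\subsection{Adaptivity}
For general families, some dependence on $L$ is to be expected, since interaction can save a polynomial factor \cite{ACLST22}. Our results for $\cB$ allow the basis to depend on the outcomes of earlier copies. They do not cover protocols such as that of \cite{GHO25}, where the direction for one qubit depends on outcomes from the same copy.

\subsection{Larger separations}
The condition $\eps\le c\lambda$ in Theorem~\ref{th:general} ensures that the Gaussian prior consists of states. For larger $\eps$, or for singular $\sigma$, positivity becomes an active constraint, much as the constraint on inclusion probabilities does in \cite{CMS22}. We do not have a general characterization in that range.

\section{Conclusion and future work}
We characterized the high-precision complexity of certifying any full-rank state, non-adaptively with any family of single-copy measurements, and adaptively with single-qubit bases. We also showed that with single-qubit bases, the maximally mixed state is exponentially easier than the worst case. Two questions remain: to evaluate the growth rate of $\sup_\sigma\Gamma_1(\sigma,\cP)$, and to incorporate positivity into the program \eqref{eq:program}.

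\appendix

\section{Generalities}

We use the following known results. In (F2) and (F3), $G$ is a centered Gaussian element of a finite-dimensional normed space.
\begin{enumerate}[label=(F\arabic*)]
\item For $t\in[1,2]$ and matrices $A_i$, we have $\sum_i\|A_i\|_t^2\le C\,\E\|\sum_ig_iA_i\|_t^2$ \cite{TJ74}.
\item We have $\E\|G\|^2\le C(\E\|G\|)^2$ \cite{LT91}.
\item If $G$ is not identically zero, then $\mathbb P(\|G\|\le u\,\E\|G\|)\le Cu$ for all $u>0$. This is a standard consequence of the S-inequality \cite{LO99}.
\item Let $(S_i)$ be a martingale in a Euclidean space, started at $0$, with increments of norm at most $a$. If the conditional second moments of these norms sum to at most $b^2$, then $\mathbb P(|S_i|\ge y)\le2\exp\big(-y^2/(2b^2+2ay/3)\big)$ \cite{Pin94}.
\item A centered Gaussian Hermitian $d\times d$ matrix $H$ satisfies $\E\|H\|_\infty\le(2\|\E H^2\|_\infty\log(2d))^{1/2}$ \cite{Tro15}.
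\end{enumerate}

\subsection{Generalities for lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:LB}]
Write $F=F(G)$ and $G=G(\theta)$, where $G(\cdot)$ is linear and $\theta$ has the standard Gaussian density $\gamma$.

\medskip
\textit{The prior.} The seminorm $\nu(\theta)=\|\sigma^{-1/2}G(\theta)\sigma^{-1/2}\|_\infty$ is $2c_0$-Lipschitz. Indeed, Jensen's inequality gives $\E\nu(\theta)\ge\sqrt{2/\pi}\,\nu(e)$ for every unit vector $e$. Let
\[
\zeta(\theta)=\min\{1,(2-4\nu(\theta))_+\},
\]
and let $\Pi$ be the probability measure with density proportional to $\zeta^2\gamma$. By Markov's inequality, $\int\zeta^2\gamma\ge1-4c_0\ge1/2$. On the support of $\Pi$ we have $\nu\le1/2$, so $\rho_\theta=\sigma+G(\theta)$ is a state. For $c_0$ small enough, (F3) and the Lipschitz bound give
\begin{equation}\label{eq:prior}
\Pi\big(\|G(\theta)\|_t<\eps\big)\le\frac1{10},\qquad\E_\Pi\Big|\frac{2\nabla\zeta}\zeta\Big|^2\le512c_0^2\le1 .
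\end{equation}

\textit{The likelihood.} For a measurement $M$ and an outcome $x$ with $E_x\ne0$, define the vector $s=s_{M,x}$ by $\langle s,\theta\rangle=\tr(E_xG(\theta))/q_M(x)$. Then $|\langle s,\theta\rangle|\le\nu(\theta)$, and hence $|s|\le1$. Since $G$ is traceless, $\sum_xq_M(x)s_{M,x}=0$. Let
\[
J_M=\sum_xq_M(x)\,s_{M,x}s_{M,x}^\top .
\]
We have $\theta^\top J_M\theta=|T_MG(\theta)|^2$. The matrix $J_M$ has the same non-zero eigenvalues as $\E(T_MG)(T_MG)^\top$, so $\|J_M\|_\infty\le\|J_M\|_F\le F$.

Fix a protocol and condition on its internal randomness. Let $M_i$ be its $i$-th measurement, $s_i$ the vector associated with the $i$-th outcome, and $\mathcal F_i$ the history up to time $i$. The likelihood ratio of $\rho_\theta$ against $\sigma$, and its score, are
\[
\mathcal L_i(\theta)=\prod_{r\le i}(1+\langle s_r,\theta\rangle),\qquad S_i(\theta)=\sum_{r\le i}\frac{s_r}{1+\langle s_r,\theta\rangle}.
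\]
From now on, $\E$ refers to the joint law in which $\theta\sim\Pi$ and the data come from $\rho_\theta$. Let $\overline{\mathbb P}$ be the resulting law of the data, and let $\bar\theta_i=\E[\theta\mid\mathcal F_i]$. Given $\mathcal F_i$, the next outcome has law $q_M(x)(1+\langle s_{M,x},\bar\theta_i\rangle)$ with $M=M_{i+1}$. The chain rule and the inequality $\mathrm{KL}\le\chi^2$ give
\[
\mathrm{KL}(\overline{\mathbb P}\,\|\,\mathbb P_\sigma)\le\sum_{i<n}\E\big|J_{M_{i+1}}^{1/2}\bar\theta_i\big|^2 .
\]
Since $\int\nabla(\mathcal L_i\zeta^2\gamma)=0$, we have $\bar\theta_i=\E[S_i(\theta)+2\nabla\zeta/\zeta\mid\mathcal F_i]$. The measurement $M_{i+1}$ is $\mathcal F_i$-measurable, so Jensen's inequality and \eqref{eq:prior} yield
\begin{equation}\label{eq:KL}
\mathrm{KL}(\overline{\mathbb P}\,\|\,\mathbb P_\sigma)\le2\sum_{i<n}\E\big|J_{M_{i+1}}^{1/2}S_i(\theta)\big|^2+2nF .
\end{equation}

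\textit{The score.} Given $\theta$, the process $S_i(\theta)$ is a martingale. Its $r$-th increment has norm at most $2$ and conditional covariance at most $2J_{M_r}$. For a fixed $M$, the martingale $J_M^{1/2}S_i(\theta)$ therefore satisfies the assumptions of (F4) with $a=2\sqrt F$ and $b^2=2nF^2$, because $\tr(J_MJ_{M_r})\le F^2$.

If the protocol is non-adaptive, then $M_{i+1}$ is fixed, and \eqref{eq:KL} is at most $4n^2F^2+2nF$. In general, we use \eqref{eq:L}, a union bound over $\cM'$ in (F4), and integration of the tail:
\[
\E\big|J_{M_{i+1}}^{1/2}S_i(\theta)\big|^2\le4\,\E\max_{M\in\cM'}\big|J_M^{1/2}S_i(\theta)\big|^2\le C(nF^2L+FL^2).
\]
Then \eqref{eq:KL} is at most $C(n^2F^2L+nFL^2)$.

Suppose that $n\le c/F$ in the first case, or $n\le c/(L^2F)$ in the second. By Pinsker's inequality, the total variation between $\overline{\mathbb P}$ and $\mathbb P_\sigma$ is at most $1/10$. This holds for every value of the internal randomness. By \eqref{eq:prior}, the risk is at least $1-1/10-1/10>1/3$.
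\end{proof}

\begin{lemma}\label{lem:net}
We have $L(\sigma,\cB)\le CN\log(1/\lambda)$.
\end{lemma}

\begin{proof}
Let $r=\lambda^2/2$. Let $\cM'$ consist of $\cP$ and of all bases whose directions lie in a fixed $(r/N)$-net of the sphere. Its cardinality is at most $(CN/r)^{2N}$.

For every $M\in\cB$, there is $M'\in\cM'$ with $\|E_x-E'_x\|_\infty\le r$ for all $x$. Since $q_M\ge\lambda$, we have $q_{M'}\le2q_M$. Using $\lambda\le1/d$, we get
\[
|T_M\Delta|\le\sqrt2\,|T_{M'}\Delta|+r\sqrt{d/\lambda}\,\|\Delta\|_1\le\sqrt2\,|T_{M'}\Delta|+\frac{\|\Delta\|_1}{2d}.
\]
Now $\|\Delta\|_1^2\le d\|\Delta\|_2^2=\sum_P\tr(P\Delta)^2$, so some $P$ satisfies $|\tr(P\Delta)|\ge\|\Delta\|_1/d$. For a Pauli basis $M''$ that diagonalizes $P$, the Cauchy--Schwarz inequality gives $|T_{M''}\Delta|\ge|\tr(P\Delta)|$. Since $\sqrt2+1/2\le2$, this proves \eqref{eq:L}.
\end{proof}

\subsection{Generalities for upper bounds}

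\begin{proof}[Proof of Proposition~\ref{prop:UB}]
Each of the at most $J$ levels uses at most $C2^i\ell/y_i\le C\ell^2/\eta$ copies. This gives the bound on the number of copies.

The statistic $U_j$ has mean $Z_j=Z_j(\rho)$. Let $\Omega\preceq\Sigma_j(\rho)$ be the covariance of $\phi_j$, and let $z=\E_\rho\phi_j-\E_\sigma\phi_j$. If $\|\Sigma_j(\rho)\|_F\le\kappa$, then
\begin{equation}\label{eq:var}
\Var U_j=\frac{4z^\top\Omega z}m+\frac{2\|\Omega\|_F^2}{m(m-1)}\le\frac{4\kappa Z_j}m+\frac{4\kappa^2}{m^2}.
\end{equation}
Take $m\ge C/y_i$ with $C$ large. By Chebyshev's inequality, $U_j>y_i/2$ has probability at most $1/4$ under $H_0$, and at least $3/4$ when $Z_j\ge\kappa y_i$. In both cases, the median of $\lceil C\ell\rceil$ batches falls on the wrong side with probability at most $e^{-2\ell}/20$. There are at most $6\cdot2^J\le12e^\ell$ draws, so the type I error is at most $e^{-\ell}$.

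Now let $\rho$ satisfy the assumptions, and let $V=Z_j/\kappa$ with $j\sim\mu$. We have $V\le4$, because
\[
Z_j\le2|\E_\rho\phi_j|^2+2|\E_\sigma\phi_j|^2\le2\|\Sigma_j(\rho)\|_\infty+2\|\Sigma_j(\sigma)\|_\infty\le4\kappa .
\]
Let $a_i$ be the largest number with $\mu(V\ge a_i)\ge2^{-i}$. Every index has mass at least $2^{-J}$, so $a_J=\max V$. Integrating the quantile function of $V$ gives
\[
\eta\le\E V\le2^{-J}a_J+\sum_{i=1}^J2^{-i}a_i .
\]
Hence some $i$ satisfies $y_i\le a_i\le4$. At this level, one of the $3\cdot2^i$ draws has $Z_j\ge\kappa y_i$, except with probability $e^{-3}$. The test therefore rejects with probability at least $1-e^{-3}-e^{-2\ell}/20\ge9/10$.
\end{proof}

\section{Proof of Theorem~\ref{th:general}}\label{app:general}

\subsection{Lower bounds}
By approximation in $L^2$, there is a finitely supported prior, with atoms $\Delta_i$ and masses $p_i$, such that $F(\Delta)\le1$ and $\E\|\Delta\|_t^2\ge\Gamma_t/2$. The Gaussian matrix $G_0=\sum_ig_i\sqrt{p_i}\,\Delta_i$ has the same second moments, so $F(G_0)\le1$. By (F1) and (F2), $\E\|G_0\|_t\ge c\sqrt{\Gamma_t}$.

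Let $G$ be the positive multiple of $G_0$ with $\E\|G\|_t=\eps/c_0$. Then $F(G)\le C\eps^2/\Gamma_t$. If $\eps\le c_0^2\lambda$, we also have
\[
\E\|\sigma^{-1/2}G\sigma^{-1/2}\|_\infty\le\E\|G\|_t/\lambda\le c_0 .
\]
Proposition~\ref{prop:LB} gives both lower bounds. \qed

\subsection{Upper bounds}

\textit{Duality.} The argument is of the kind used for Pietsch's domination theorem. Let $\mathcal Q$ be the convex hull of the following quadratic forms on $\Hz$:
\[
\Delta\mapsto(T_M\Delta)^\top W\,(T_M\Delta),\qquad M\in\cM,\quad W\succeq0,\quad\|W\|_F\le1 .
\]
The map $M\mapsto T_M$ is continuous because $\lambda>0$, so $\mathcal Q$ is compact. For every prior, $\max_{Q\in\mathcal Q}\E Q(\Delta)=F(\Delta)$. By homogeneity in \eqref{eq:program}, this is at least $1/\Gamma_t$ when the prior is supported on the unit sphere of $\|\cdot\|_t$. The minimax theorem then gives $Q\in\mathcal Q$ such that
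\[
Q(\Delta)\ge\|\Delta\|_t^2/\Gamma_t\qquad\text{for all }\Delta\in\Hz .
\]
By Carath\'eodory's theorem, $Q$ is a convex combination of at most $d^4$ forms, associated with pairs $(M_j,W_j)$. Averaging its weights with the uniform weights, we obtain probabilities $\mu_j\ge1/(2d^4)$ such that
\begin{equation}\label{eq:dual}
\sum_j\mu_j\big|W_j^{1/2}T_{M_j}\Delta\big|^2\ge\frac{\|\Delta\|_t^2}{2\Gamma_t}\qquad\text{for all }\Delta\in\Hz .
\end{equation}

\textit{Nearby alternatives.} Let $\phi_j(x)=W_j^{1/2}e_x/\sqrt{q_{M_j}(x)}$, where $(e_x)$ is the canonical basis of $\R^{\mathcal X}$. With $\Delta=\rho-\sigma$, we have $Z_j(\rho)=|W_j^{1/2}T_{M_j}\Delta|^2$, and $\Sigma_j(\sigma)\preceq W_j$.

Suppose that $\eps\le\|\Delta\|_t\le\lambda$. Then $\rho\preceq2\sigma$, so $\Sigma_j(\rho)\preceq2W_j$. By \eqref{eq:dual}, Proposition~\ref{prop:UB} applies with $\kappa=2$, $\eta=\eps^2/(4\Gamma_t)$ and $\ell=C\log(1/\lambda)$.

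\medskip
\textit{Distant alternatives.} For $a\in(0,1]$, we can simulate measurements of $\sigma+a\Delta$ by replacing each outcome, with probability $1-a$, by a draw from $q_M$. We run the test above for every $a\in\{1,\frac12,\frac14,\dots\}$ with $a\ge\lambda/4$, and reject if one of the runs rejects.

Since $\eps\le\lambda/2$ and $\eps\le\|\Delta\|_t\le2$, one of these values satisfies $\eps\le\|a\Delta\|_t\le\lambda$. The type II error is thus at most $1/10$. There are at most $C\log(1/\lambda)$ runs, so the type I error is at most $1/10$ when the constant in $\ell$ is large. The total number of copies is at most $C\log^4(1/\lambda)\,\Gamma_t/\eps^2$. \qed

\section{Proof of Theorems~\ref{th:trace} and~\ref{th:HS}}\label{app:qubit}

\subsection{Upper bounds}

Index the Pauli bases by $b\in\{X,Y,Z\}^N$, and write $\E_b$ for the uniform average. Let $b_S$ be the Pauli string equal to $b$ on $S$ and to $I$ elsewhere. In basis $b$, the variable $\chi_S$ has mean $\tr(b_S\rho)$. Since $(1+3x_iy_i)^2=10+6x_iy_i$, every Hermitian matrix $\omega$ satisfies
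\[
V_b(\omega):=\sum_{x,y}K(x,y)^2\tr(E_x\omega)\tr(E_y\omega)=10^N\sum_S(3/5)^{|S|}\tr(b_S\omega)^2 .
\]
In particular, $\sqrt{V_b}$ is a seminorm, $V_b(\sigma)\ge10^N$, and $\E_bV_b(\sigma)=v(\sigma)^2$. Moreover,
\[
v(\sigma)^2=\tr\Big[(\sigma\otimes\sigma)\big(10I+2(X\otimes X+Y\otimes Y+Z\otimes Z)\big)^{\otimes N}\Big]\le12^N,
\]
where the $i$-th factor acts on the $i$-th qubits of the two copies. The inequality holds because each factor has eigenvalues $4$ and $12$.

Let $\bar v=\E_b\sqrt{V_b(\sigma)}\le v(\sigma)$, and define
\[
\mu_b=\frac{\sqrt{V_b(\sigma)}}{3^N\bar v}\ge4^{-N},\qquad\phi_b(x)=V_b(\sigma)^{-1/4}\big(3^{|S|/2}\chi_S(x)\big)_S .
\]
Then $\|\Sigma_b(\rho)\|_F^2=V_b(\rho)/V_b(\sigma)$. Let $\Delta=\rho-\sigma$ and $z=\sum_P\tr(P\Delta)^2=d\|\Delta\|_2^2$. We have $V_b(\Delta)\le10^Nz$ for every $b$, so $\|\Sigma_b(\rho)\|_F\le\kappa:=1+\sqrt z$. Also,
\[
\sum_b\mu_bZ_b(\rho)=\frac1{\bar v}\,\E_b\sum_S3^{|S|}\tr(b_S\Delta)^2=\frac z{\bar v}.
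\]

If $z\ge z_0$ for some $z_0\le4$, then $z/\kappa\ge z_0/3$. Proposition~\ref{prop:UB}, with $\ell=2N$ and $\eta=z_0/(3v(\sigma))$, gives risk at most $e^{-2}+1/10<1/3$ using $CN^3v(\sigma)/z_0$ copies.

In trace norm, we take $z_0=\eps^2$, which is valid because $\|\Delta\|_1^2\le z$. In Hilbert--Schmidt norm, we take $z_0=d\eps^2$ and use $12^{N/2}/d=3^{N/2}$. \qed

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $\mathbf H=\sum_P\boldsymbol\xi_PP$ be the centered Gaussian matrix on $N$ qubits whose coefficient covariance is the $(N/k)$-th tensor power of that of $H$. Put $\mathbf w=w^{N/k}$ and $\mathbf w_0=w_0^{N/k}=\Var\boldsymbol\xi_I$. Define
\[
G_0=\mathbf H/d-\boldsymbol\xi_I\,\sigma\in\Hz .
\]

Fix a basis $M$. The vector $T_M\sigma$ has norm one, and its inner product with $T_M\mathbf H/d$ is $\boldsymbol\xi_I$. So $T_MG_0$ is the projection of $T_M\mathbf H/d$ onto the orthogonal complement of $T_M\sigma$. Projection does not increase the Frobenius norm of the covariance.

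Let $\mathbf h$ and $\mathbf R$ be the products over the blocks of the functions $h$ and $R$. Then $q_M\ge\mathbf h/(2d)$, and
\[
\big\|\E(T_MG_0)(T_MG_0)^\top\big\|_F^2\le\sum_{x,y}\frac{\mathbf R(x,y)^2}{d^4q_M(x)q_M(y)}\le\frac4{d^2}\sum_{x,y}\frac{\mathbf R(x,y)^2}{\mathbf h(x)\mathbf h(y)}\le4f^{N/k}.
\]
Hence $F(G_0)\le2f^{N/(2k)}$.

\medskip
(b) We have $\E\|\mathbf H/d\|_2^2=\mathbf w/d$ and $\E\|\boldsymbol\xi_I\sigma\|_2^2\le\mathbf w_0\le\mathbf w/(4d)$. Thus $\E\|G_0\|_2^2\ge\mathbf w/(4d)$. Rescaling $G_0$ in \eqref{eq:program} proves the claim.

\medskip
(a) Flatness is preserved by tensor powers, so $\E\mathbf H^2=\mathbf wI$. Wick's formula, together with $|\tr(A_1A_2A_1A_2)|\le\tr(A_1^2A_2^2)$ for Hermitian $A_1,A_2$, gives $\E\tr\mathbf H^4\le3d\mathbf w^2$. By H\"older's inequality,
\[
\E\|\mathbf H\|_1\ge\frac{(\E\tr\mathbf H^2)^{3/2}}{(\E\tr\mathbf H^4)^{1/2}}\ge d\sqrt{\mathbf w/3}.
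\]
It follows that $\E\|G_0\|_1\ge\sqrt{\mathbf w/3}-\sqrt{\mathbf w_0}\ge\sqrt{\mathbf w}/2$.

Since $\sigma\succeq I/(2d)$ and $|\boldsymbol\xi_I|\le\|\mathbf H\|_\infty$, (F5) gives
\[
\E\|\sigma^{-1/2}G_0\sigma^{-1/2}\|_\infty\le3\,\E\|\mathbf H\|_\infty\le C\sqrt{N\mathbf w}.
\]
Therefore $G=2\eps G_0/(c_0\sqrt{\mathbf w})$ satisfies the assumptions of Proposition~\ref{prop:LB} when $\eps\le c/\sqrt N$. Since $F(G)\le C\eps^2f^{N/(2k)}/\mathbf w$, the claim follows.
\end{proof}

For each block in Table~\ref{tab:blocks}, we take $\sigma=(I/d+\tau^{\otimes N/k})/2$, so that $\lambda\ge1/(2d)$.

For the pair block, Proposition~\ref{prop:block}(a) with $L\le CN$ gives the first bound of Theorem~\ref{th:trace}.i. For the quadruple block, define $\delta>0$ by $(10+\delta)^4=10^8/f$. The same proposition, with $L\le CN^2$ from Lemma~\ref{lem:net}, gives the second bound.

For the polarized block, Proposition~\ref{prop:block}(b) gives $\Gamma_2(\sigma,\cP)\ge c\,3^{N/2}$. Theorem~\ref{th:general}.i then gives the lower bound of Theorem~\ref{th:HS}. \qed

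\section{Proof of examples}\label{app:examples}

Here $K$ is the kernel \eqref{eq:K} on $k$ qubits, and $\langle\cdot\rangle$ denotes the uniform average over $(x,y)$. From $K^2=\prod_i(10+6x_iy_i)$, we get
\begin{equation}\label{eq:orth}
\big\langle K^2\chi_S(x)\chi_{S'}(y)\big\rangle=10^{k-|S|}6^{|S|}\,\mathbf 1\{S=S'\}.
\end{equation}
When \eqref{eq:match} holds in every basis of the family, $f$ is the maximum of $\langle K^2h(x)h(y)\rangle$. We also use that each coordinate axis has component $r=1/\sqrt3$ along $D$, and squared norm $2/3$ in the plane of $A$ and $B$. In each example, the values of $w$ and $w_0$ can be read from the definition of $H$.

\subsection{Isotropic case}
We have $\E H^2=10I$. In every basis, $h=1$ and $R=1+3xy=K$. Hence $f=10$.

\subsection{Polarized qubits}
In each Pauli basis, $h(x)=1+rx$ and
\[
R=2(1+2rx)(1+2ry)+\tfrac23xy=2+4r(x+y)+\tfrac{10}3xy=h(x)(1+3xy)h(y).
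\]
By \eqref{eq:orth}, $f=10+6r^2=12$.

\subsection{Correlated pairs}
Both $A\otimes A+B\otimes B$ and $A\otimes B-B\otimes A$ have square $2I-2D\otimes D$. Therefore
\[
\E H^2=(52I+20D\otimes D)+(12I+12D\otimes D)+8I+(32I-32D\otimes D)=104I .
\]

Fix a Pauli basis, and put
\[
s=x_1x_2,\qquad s'=y_1y_2,\qquad a=x_1y_1+x_2y_2,\qquad a'=x_1y_2+x_2y_1 .
\]
Then $h(x)=1+s/3$. The contributions to $R$ are as follows.
\begin{itemize}
\item The variable $g_1$ contributes $2(1+5s/3)(1+5s'/3)$.
\item The variable $g_2$ contributes $2(a+a')$.
\item The variables $g_3,\dots,g_6$ contribute $4a/3$.
\item The variables $g_7,g_8$ contribute $8(2/3)^2ss'$. Indeed, the squared scalar product and the squared determinant of two planar vectors add up to the product of their squared norms.
\end{itemize}
Summing, and using $sa=s'a=a'$ and $ss'a=a$, we find
\[
R=2+\tfrac{10}3(s+s')+\tfrac{82}9ss'+\tfrac{10}3a+2a'=(1+s/3)(1+3a+9ss')(1+s'/3).
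\]
Since $K=1+3a+9ss'$, this is \eqref{eq:match}. By \eqref{eq:orth}, $f=100+36/9=104$.

\subsection{Frustrated quadruples}
The matrix $\Lambda$ has zero diagonal, so $w=10^4$ and $w_0=1$. Since $\sum_{a,a'}\sgn(aa'e)P_aP_{a'}=2iP_e$, we have
\[
\sum_{P,Q}\Lambda_{P,Q}\,PQ=(20+12-32)\sum_{e=1}^3P_e\otimes P_e=0 .
\]
The block is therefore flat.

Fix directions $u^{(1)},\dots,u^{(4)}$. Let $c_{ij}=\langle u^{(i)},u^{(j)}\rangle$ and $g(x)=\sum_{i<j}c_{ij}x_ix_j$, so that $h=1+\beta g$. The entries $\Lambda_{ab,a'b'}$ are antisymmetric in $(a,a')$, so they do not contribute to $R$. On qubits $i,j$, the other entries of $\Lambda$ contribute
\[
c_{ij}\big[10(x_ix_j+y_iy_j)+6(x_iy_j+x_jy_i)\big]=c_{ij}(x_ix_j+y_iy_j)(1+3x_iy_i)(1+3x_jy_j).
\]
Consequently,
\[
R=K\big(1+\beta g(x)+\beta g(y)\big)=K\big(h(x)h(y)-\beta^2g(x)g(y)\big).
\]
Using \eqref{eq:orth} and $|g|\le6$, we obtain, uniformly over the directions,
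\[
\Big\langle\frac{R^2}{h(x)h(y)}\Big\rangle=\big\langle K^2\big(h(x)h(y)-2\beta^2g(x)g(y)\big)\big\rangle+O(\beta^4)=10^4-3600\beta^2\sum_{i<j}c_{ij}^2+O(\beta^4).
\]
The Gram matrix of the four directions has trace $4$ and rank at most $3$. Its squared Frobenius norm is thus at least $16/3$, which gives $\sum_{i<j}c_{ij}^2\ge2/3$. Hence $f\le10^4-2400\beta^2+O(\beta^4)$, which is less than $10^4$ for a small absolute constant $\beta>0$. \qed

\end{document}
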